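\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bd}{\overleftarrow{d}}
\begin{document}
\begin{center}
\Large\textbf{Two-sided microdynamics for the Q-based interpretation of quantum theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} This article supplies the Q-based interpretation of quantum theory with a law of motion. The law makes no reference to the quantum state. It adds two noise terms to the classical flow, one unpredictable from the past, the other unpredictable from the future. For the bosonic Hamiltonians whose Q-function obeys a Fokker-Planck equation, interacting ones included, I prove that every Q-function with bounded fourth moments is exactly the distribution of continuous trajectories obeying this law.

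I then derive the Born rule for entire histories of several pointers, with an explicit error bound and no appeal to decoherence. I also answer, in the negative, the open question of whether all Q-functions are averages of Drummond's ensembles with mixed-time boundary conditions. Finally, I show that no trajectory theory at all can depend linearly on the quantum state unless the diffusion matrix vanishes.}

\tableofcontents

\section{Introduction}

This article proposes a law of motion for the Q-based interpretation and derives the statistics of measurement records from it. According to that interpretation, suggested by \citet{drummondreid} and developed by \citet{friederich}, a system always occupies a point in phase space, and the Husimi function $Q$ is the probability density for that point. Friederich's main argument for its empirical adequacy is that, after decoherence, $Q$ gives approximately the Born weights to macroscopic pointer regions. The argument concerns one instant and has no error estimate. For the motion of the point, Friederich relies on the path measure of \citet{drummond}, which fixes half of the coordinates at an initial time and the other half at a final time.

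Whether that measure reproduces the Q-functions of arbitrary states has remained open. \citet{reiddrummond} treat measurement by linear amplification and note that a general equivalence between trajectories and $Q$ is unproved. \citet{ft2} call the problem the `representability gap' and regard it as the central mathematical challenge for the approach. Trajectories guided by the wave function, as in (\citet{polavieja}), do not meet the challenge, since the hope is for a law in which the quantum state does not appear.

The aims of this article are: to state such a law and prove that it yields the Q-function (Result 1), to extend Friederich's Born rule argument to histories, with error bounds (Result 2), to settle the representability question (Result 3), and to identify a kind of state dependence that no microdynamics can avoid (Result 4).

I proceed as follows. Section 2 reviews the evolution equation for $Q$. Section 3 introduces the law and shows that it entails this equation. Section 4 proves the converse. Section 5 treats measurement. Section 6 shows where Drummond's ensembles fail, and Section 7 discusses retrocausality and the role of the quantum state. Section 8 summarizes and lists open problems.

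\section{The Q-function and Its Equation of Motion}

Consider $\ell$ bosonic modes, for instance a field on a finite lattice, and set $\hbar=1$. Phase space points are written $\phi=(q,p)\in\mathbb R^{2\ell}$ or $\alpha=(q+ip)/\sqrt2$. The Q-function is $Q_t(\alpha)=\pi^{-\ell}\langle\alpha|\hat\rho_t|\alpha\rangle$, and I use the same letter for the corresponding density in $\phi$. Writing $\gamma_C$ for the centred Gaussian with covariance $C$, we have $Q_t=W_t*\gamma_{1/2}$, where $W_t$ is the Wigner function.

Throughout, $\hat H$ is a self-adjoint operator which, on vectors of bounded particle number, is the anti-normal ordering of a real polynomial $h$. This polynomial has total degree at most two in the $\alpha_j$ and at most two in the $\alpha_j^*$. This is the bosonic class of \citet{drummond}. It includes all quadratic Hamiltonians as well as Kerr, Bose-Hubbard and parametric interactions.

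Coherent states lie in the domain of $\hat H$, so $Q_t(\alpha)$ is differentiable in $t$. Let $\partial_j=\partial/\partial\alpha_j$. Multiplying $\hat\rho$ from the left by $\hat a_j^\dagger$ or $\hat a_j$ acts on $Q$ as $\alpha_j^*$ or $\alpha_j+\partial_j^*$, respectively. Hence
\begin{equation}
\partial_tQ=-i\,\partial_j^*(Q\,\partial_jh)-\tfrac i2\,\partial_j^*\partial_k^*(Q\,\partial_j\partial_kh)+\text{c.c.}
\end{equation}
In real coordinates this is the Fokker-Planck equation of \citet{drummond} and \citet{ft1}:
\begin{equation}
\partial_tQ=-\partial_\mu(A^\mu Q)+\tfrac12\partial_\mu\partial_\nu(D^{\mu\nu}Q)\,,\label{fpe}
\end{equation}
with
\begin{equation}
A=(\partial h/\partial p,\,-\partial h/\partial q)\,,\qquad D^{\mu\nu}=-\tfrac12(\partial_\mu A^\nu+\partial_\nu A^\mu)\,.\label{AD}
\end{equation}
The drift $A$ is a polynomial of degree at most three and $D$ one of degree at most two. The matrix $D$ is traceless, so it is indefinite wherever it is non-zero. It vanishes identically just in case all $\partial_j^*\partial_k^*h$ do. I write $D=D_+-D_-$ for its decomposition into positive and negative parts, and $|D|=D_++D_-$.

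Let $Lf=A\cdot\nabla f+\frac12D:\nabla^2f$, where the colon denotes contraction over both indices. A weakly continuous family of probability measures $\mu_t$, $0\le t\le T$, \emph{solves} Eq.\ (\ref{fpe}) if
\begin{equation}
\int f\,d\mu_t-\int f\,d\mu_s=\int_s^t\!\!\int Lf\,d\mu_r\,dr\label{weak}
\end{equation}
for all smooth, compactly supported $f$. In Sections 3--5 I assume that
\begin{equation}
\sup_{t\le T}\int|\phi|^4\,d\mu_t<\infty\,.\label{moment}
\end{equation}
For a Q-function this says that $\tr(\hat\rho_t\hat n^2)$ is bounded, where $\hat n$ is the total particle number. If $\hat H$ is quadratic or conserves $\hat n$, it is enough that this be finite initially.

\section{What Is Two-sided Dynamics?}

Consider continuous random processes $\phi$, $M$, $N$ in $\mathbb R^{2\ell}$ with $M_0=N_0=0$. The \emph{past} at $t$ is the $\sigma$-algebra generated by the values of $\phi$ and the increments of $M$ and $N$ on $[0,t]$. The \emph{future} at $t$ is defined likewise with $[t,T]$. I call $\phi$ a \emph{two-sided process} if its distributions satisfy Eq.\ (\ref{moment}) and the following hold:
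\begin{enumerate}
\item[(i)] $\phi_t=\phi_0+\int_0^tA(\phi_r)\,dr+M_t+N_t$.
\item[(ii)] $M_t$ is a martingale with respect to the past, with quadratic variation $\int_0^tD_+(\phi_r)\,dr$.
\item[(iii)] $N_T-N_t$ is, for decreasing $t$, a martingale with respect to the future, with quadratic variation $\int_t^TD_-(\phi_r)\,dr$.
\end{enumerate}
So the system follows the classical flow, disturbed by two noises. The increments of the first have mean zero given everything earlier, those of the second given everything later.

Only $h$ enters these conditions, and mixtures of solutions are solutions. The law is also time-reversal invariant. If $h$ is invariant under $R(q,p)=(q,-p)$, Eq.\ (\ref{AD}) gives $A(R\phi)=-RA(\phi)$ and $D_\pm(R\phi)=RD_\mp(\phi)R$. Thus $R\phi_{T-t}$ is again two-sided, with the noises exchanging roles.

Suppose that $D$ is constant and invertible, and let $x$ and $y$ be the components of $\phi$ in its positive and negative eigenspaces. By L\'evy's theorem, $M$ and $N$ are then Brownian motions in these eigenspaces, and (i) reads
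\begin{equation}
x_t=x_0+\int_0^tA^x\,dr+M_t\,,\qquad y_t=y_T-\int_t^TA^y\,dr-(N_T-N_t)\,.\label{tssde}
\end{equation}
These are Drummond's equations. The difference is that his path measure makes $M$, $N$ and the boundary data $(x_0,y_T)$ mutually independent, whereas I impose (ii) and (iii). (The link that \citet{reiddrummond} introduce between forward and backward trajectories at the initial time is an earlier departure from independence.) With this change, the law has exactly the right ensembles.

\medskip
\noindent\textbf{Result 1.} \emph{A weakly continuous family of probability measures $\mu_t$ satisfying Eq.\ (\ref{moment}) solves Eq.\ (\ref{fpe}) if and only if there is a two-sided process with $\phi_t$ distributed as $\mu_t$ for all $t$. In particular, for every quantum state with $\tr(\hat\rho_t\hat n^2)$ bounded on $[0,T]$, there is a two-sided process whose density at each time is $Q_t$.}
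\medskip

I prove the `if' part now and the `only if' part in the next section. The `if' part follows by taking expectations in a chain rule: for any two-sided process and any $f\in C^2$ with bounded first and second derivatives,
\begin{equation}
f(\phi_t)-f(\phi_s)=\int_s^tLf(\phi_r)\,dr+\int_s^t\nabla f(\phi_r)\cdot dM_r+\int_s^t\nabla f(\phi_r)\cdot\bd N_r\,.\label{ito}
\end{equation}
The last term is an It\^o integral in reversed time, so both stochastic integrals have mean zero. Decompositions into forward and backward martingales are familiar from \citet{lyonszheng}, and \citet{pardouxpeng} have a similar chain rule for independent noises.

To prove Eq.\ (\ref{ito}), partition $[s,t]$ by times $t_k$ and define, for $t_k\le r\le t_{k+1}$,
\[
\xi_r=\phi_{t_k}+\int_{t_k}^rA(\phi_v)\,dv+M_r-M_{t_k}\,,\qquad\zeta_r=\phi_{t_{k+1}}-(N_{t_{k+1}}-N_r)\,.
\]
Here $\xi$ is a semimartingale for the past and $\zeta$ a reversed martingale for the future. It\^o's formula, applied to each in its own time direction, gives
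\begin{align*}
f(\xi_{t_{k+1}})-f(\phi_{t_k})&=\int\big[A(\phi_r)\cdot\nabla f(\xi_r)+\tfrac12D_+(\phi_r):\nabla^2f(\xi_r)\big]dr+\int\nabla f(\xi_r)\cdot dM_r\,,\\
f(\zeta_{t_k})-f(\phi_{t_{k+1}})&=\int\tfrac12D_-(\phi_r):\nabla^2f(\zeta_r)\,dr-\int\nabla f(\zeta_r)\cdot\bd N_r\,,
\end{align*}
with all integrals over $[t_k,t_{k+1}]$. By (i), $\xi_{t_{k+1}}=\zeta_{t_k}$. Subtract the second line from the first and sum over $k$. As the mesh tends to zero, $\xi$ and $\zeta$ converge uniformly to $\phi$ by continuity of the paths. The ordinary integrals converge by dominated convergence and the stochastic ones by the It\^o isometry. This yields Eq.\ (\ref{ito}). \hfill$\square$

\section{Can Every Q-function Be Given Trajectories?}

For positive semi-definite diffusion, the existence of trajectories is the superposition principle of \citet[Theorem 2.5]{trevisan}. It states that a weakly continuous probability solution $\nu_t$ of a Fokker-Planck equation with drift $b$ and diffusion matrix $a\ge0$ is the family of marginals of a solution to the associated martingale problem, provided $\int_0^T\!\int(|a|+|b|)\,d\nu_t\,dt<\infty$. Result 1 is a counterpart for indefinite diffusion.

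To prove it, I smooth $\mu_t$ and trade the negative diffusion for an osmotic drift, as in \citet{nelson}. An integration by parts in the manner of \citet{haussmannpardoux} shows that this drift is part of a backward martingale. The smoothing can then be removed, even where $Q$ has zeros, because (i)--(iii) contain no trace of the density.

\emph{Step 1: Smoothing.} Fix $0<\epsilon\le1$ and let $w_t=\gamma_\epsilon*\mu_t>0$. Define
\[
A^\epsilon=\frac{\gamma_\epsilon*(A\mu_t)}{w_t}\,,\qquad D^\epsilon_\pm=\frac{\gamma_\epsilon*(S_\pm\mu_t)}{w_t}\,,\qquad S_\pm=\tfrac12\big(\sqrt{D^2+\epsilon^2}\pm D\big)\,.
\]
The matrices $S_\pm$ are positive definite and smooth, with polynomially bounded derivatives. They satisfy $S_+-S_-=D$ and $0\le S_\pm-D_\pm\le\epsilon/2$. If $X$ has distribution $\mu_t$ and $Z$ is an independent standard Gaussian vector, then $A^\epsilon$ and $D^\epsilon_\pm$ are the conditional expectations of $A(X)$ and $S_\pm(X)$ given $X+\sqrt\epsilon Z$.

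By a cutoff, Eq.\ (\ref{weak}) extends to Schwartz functions, and $L$ maps these to Schwartz functions. So $w$, $A^\epsilon$ and $D^\epsilon_\pm$ are smooth in time and space. Applying Eq.\ (\ref{weak}) to translates of $\gamma_\epsilon$ shows that $w$ solves Eq.\ (\ref{fpe}) with coefficients $A^\epsilon$ and $D_+^\epsilon-D_-^\epsilon$. Equivalently,
\begin{equation}
\partial_tw=-\partial_\mu\big[(A^\epsilon+\beta)^\mu w\big]+\tfrac12\partial_\mu\partial_\nu\big[(D_+^\epsilon+D_-^\epsilon)^{\mu\nu}w\big]\,,\qquad\beta=\frac{\nabla\cdot(D^\epsilon_-w)}{w}\,.\label{flipped}
\end{equation}
This equation has positive diffusion. Its coefficients are integrable against $w_t$, uniformly in $t$. For $A^\epsilon$ and $D_\pm^\epsilon$ this follows from Eq.\ (\ref{moment}), and for $\beta$ from $\int|\beta|w_t\le\|\nabla\gamma_\epsilon\|_{L^1}\int\|S_-\|\,d\mu_t$.

\emph{Step 2: An ordinary diffusion.} Take independent Brownian motions $B^\pm$ and an independent initial point with density $w_0$. Consider
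\begin{align*}
d\phi^\epsilon&=A^\epsilon dt+dM^\epsilon+dN^\epsilon\,,\\
dM^\epsilon&=(D_+^\epsilon)^{1/2}dB^+\,,\qquad dN^\epsilon=\beta\,dt+(D^\epsilon_-)^{1/2}dB^-\,,
\end{align*}
with coefficients evaluated at $(t,\phi_t^\epsilon)$. These are smooth, so there is a unique strong solution up to explosion, and it is Markov. Trevisan's theorem, applied to Eq.\ (\ref{flipped}), gives a non-exploding solution of the same martingale problem with marginals $w_t$. By uniqueness up to the exit from each ball, the two laws coincide. So $\phi^\epsilon$ does not explode, and $\phi^\epsilon_t$ has density $w_t$. The process $M^\epsilon$ is a martingale for the past.

\emph{Step 3: $N^\epsilon$ is a backward martingale.} Fix $s<t$ and a smooth, compactly supported $g$. Let $u(r,z)$ be the expectation of $g(\phi^\epsilon_t)$ for the solution started from $z$ at time $r$, with exploding paths contributing zero. The coefficients are smooth and locally uniformly elliptic, so $u$ is a bounded classical solution of the backward Kolmogorov equation for $r<t$. The bounded martingale $u(r,\phi_r^\epsilon)$ ends in $g(\phi^\epsilon_t)$, and It\^o's formula gives
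\[
g(\phi^\epsilon_t)=u(s,\phi^\epsilon_s)+\int_s^t\nabla u\cdot\big[(D_+^\epsilon)^{1/2}dB^++(D_-^\epsilon)^{1/2}dB^-\big]\,.
\]
In particular $\int_s^t\!\int(\nabla u\cdot D_-^\epsilon\nabla u)\,w\le\|g\|_\infty^2$, so $wD_-^\epsilon\nabla u$ is integrable by the Cauchy-Schwarz inequality. Using the tower property for the drift of $N^\epsilon$ and the It\^o isometry for its noise,
\begin{align}
\E\big[g(\phi^\epsilon_t)(N^\epsilon_t-N^\epsilon_s)\big]&=\int_s^t\!\!\int(u\beta+D_-^\epsilon\nabla u)\,w\,dz\,dr\nonumber\\
&=\int_s^t\!\!\int\nabla\cdot(uD_-^\epsilon w)\,dz\,dr=0\,.
\end{align}
The last equality holds because, for almost every $r$, both $uD_-^\epsilon w$ and its divergence are integrable. Hence $\E[N^\epsilon_t-N^\epsilon_s\,|\,\phi^\epsilon_t]=0$.

The future at $t$ is determined by $\phi_t^\epsilon$ and the later increments of $B^\pm$, which are independent of everything up to $t$. So the conditional expectation given the whole future vanishes too. Quadratic variation is a limit of sums of squared increments and does not depend on the direction of time. For $N^\epsilon$ it is therefore $\int D^\epsilon_-\,dr$.

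\emph{Step 4: Removing the smoothing.} Below, $C$ denotes constants independent of $\epsilon$. By Jensen's inequality and Eq.\ (\ref{moment}), $\E|A^\epsilon|^{4/3}\le C$ and $\E\|D_\pm^\epsilon\|^2\le C$ at all times. H\"older's inequality and the Burkholder-Davis-Gundy inequality, used forwards for $M^\epsilon$ and backwards for $N^\epsilon$, give
\begin{gather*}
\E\Big|\int_s^tA^\epsilon dr\Big|^{4/3}\le C|t-s|^{4/3}\,,\\
\E|M^\epsilon_t-M^\epsilon_s|^4+\E|N^\epsilon_t-N^\epsilon_s|^4\le C|t-s|^2\,.
\end{gather*}
By Kolmogorov's criterion, the laws of $(\phi^\epsilon,M^\epsilon,N^\epsilon)$ are tight on the space of continuous paths. Let $(\phi,M,N)$ be a limit in law along a sequence $\epsilon\to0$. Then $\phi_t$ has distribution $\mu_t$.

The conditional expectation formula of Step 1 gives
\[
\E|A^\epsilon(t,\phi_t^\epsilon)-A(\phi_t^\epsilon)|\le\E|A(X)-A(X+\sqrt\epsilon Z)|\le C\sqrt\epsilon\,.
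\]
The same bound holds for $D_\pm^\epsilon-D_\pm$, since taking the positive part of a symmetric matrix is Lipschitz in the Hilbert-Schmidt norm. Thus (i) holds for the approximations up to an error that vanishes in mean. Its terms are continuous functions of the path, so it holds in the limit.

For (ii), multiply the increment over $[s,t]$ of either $M^\epsilon$ or $M^\epsilon(M^\epsilon)^{\sf T}-\int D_+(\phi^\epsilon)\,dr$ by a bounded continuous function of the paths up to $s$. The expectation is $O(\sqrt\epsilon)$. These products are continuous functions of the path and are bounded in $L^2$, so their expectations converge. This proves (ii). The same argument with functions of the future proves (iii), and Result 1 follows. \hfill$\square$

\medskip
The result extends to Hamiltonians that are switched at finitely many times. Given two-sided processes on $[0,\tau]$ and $[\tau,T]$ with the same distribution at $\tau$, sample the first, and then sample the second conditional on starting at $\phi_\tau$. The pieces are conditionally independent given $\phi_\tau$, so (ii) and (iii) survive. I call this \emph{joining} the processes. Eq.\ (\ref{ito}) holds piece by piece.

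\section{The Born Rule for Pointer Histories}

Correct probabilities at each instant are compatible with a pointer that wanders between readings, so that its present position misrepresents its earlier one. Moreover, nothing above says that $Q$ determines a unique two-sided process. I will now show that all such processes have stable records with Born statistics, up to an explicit error.

Let the pointers be position quadratures $q_1,\dots,q_m$. Divide the range of each into cells, its possible readings, by thresholds at least $2\delta$ apart. Suppose that pointer $k$ is set by time $t_k$ in the following sense: for all $t\in[t_k,T]$, the textbook probability of finding $\hat q_k$ within $2\delta$ of a threshold is at most $\eta$. This is a condition on $\hat\rho_t$ alone, and $\hat\rho_t$ may be pure. Define
\[
\theta=\eta+e^{-\delta^2}\,,\qquad\kappa_k=\sup_{t_k\le t\le T}\left[\int\Big(\frac{|A^k|}{\delta}+\frac{25\,|D|^{kk}}{\delta^2}\Big)^{4/3}Q_t\,d\phi\right]^{3/4},
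\]
where the index $k$ refers to $q_k$. The $\kappa_k$ are finite by Eq.\ (\ref{moment}).

\medskip
\noindent\textbf{Result 2.} \emph{Let $S$ be a set of sequences of readings and $P_{\rm Born}(S)$ its textbook probability for a joint measurement of $\hat q_1,\dots,\hat q_m$ at $T$. For any two-sided process with densities $Q_t$, let $P_{\rm hist}(S)$ be the probability that each pointer $k$ keeps a single reading throughout $[t_k,T]$ and that these readings form a sequence in $S$. Then}
\begin{equation}
|P_{\rm hist}(S)-P_{\rm Born}(S)|\le2m\theta+6\,\theta^{1/4}\sum_k\kappa_k(T-t_k)\,.\label{born}
\end{equation}

To see this, recall that $Q=W*\gamma_{1/2}$. Under $Q_t$ the pointers are thus distributed as $X_k+Z_k$, where the $X_k$ have the joint Born distribution and the $Z_k$ are independent Gaussians of variance $1/2$. We have $\Pr(|Z_k|>\delta)\le e^{-\delta^2}$. Call the points within $\delta$ of a threshold the \emph{border}. Outside an event of probability at most $\theta$, the point $X_k+Z_k$ avoids the border and lies in the same cell as $X_k$. So the border has $Q_t$-probability at most $\theta$ for $t\ge t_k$, and the probability that the final readings lie in $S$ is within $m\theta$ of $P_{\rm Born}(S)$.

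It remains to bound the probability that a reading changes. Let $\chi(q_k)$ have derivative $\delta^{-1}\cos^2(\pi(q_k-c)/2\delta)$ within $\delta$ of each threshold $c$, and derivative zero elsewhere. Then $|\chi'|\le1/\delta$ and $|\chi''|\le2/\delta^2$. If the pointer starts outside the border and reaches a threshold, $\chi$ changes by $1/2$. By Eq.\ (\ref{ito}), the change of $\chi$ between $t_k$ and $t$ is
\[
\int_{t_k}^tL\chi\,dr+M^\chi_t+N^\chi_{t_k}-N^\chi_t\,,\qquad M^\chi_t=\int_{t_k}^t\chi'\,dM^k\,,\quad N^\chi_t=\int_t^T\chi'\,\bd N^k\,.
\]
A change of $1/2$ requires that $\int_{t_k}^T|L\chi|\,dr\ge1/6$, or $\sup|M^\chi|\ge1/6$, or $\sup|N^\chi|\ge1/12$. By the inequalities of Markov and Doob, this has probability at most
\begin{align*}
&\E\int_{t_k}^T\big(6|L\chi|+36\chi'^2D_+^{kk}+144\chi'^2D_-^{kk}\big)dr\\
&\qquad\le6\int_{t_k}^T\!\!\int_{\rm border}\Big(\frac{|A^k|}\delta+\frac{25|D|^{kk}}{\delta^2}\Big)Q_r\,d\phi\,dr\le6\,\theta^{1/4}\kappa_k(T-t_k)\,,
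\end{align*}
where the last step is H\"older's inequality. Add $\theta$ for the chance of starting in the border, sum over $k$, and add the earlier $m\theta$. This gives Eq.\ (\ref{born}). \hfill$\square$

\medskip
As an example, take a system with bounded particle number and number-conserving dynamics. Interrupt these dynamics $m$ times to measure the occupation number $\hat n_j$ of some mode, using the Hamiltonian $g\hat n_j\hat p_k$ for a time $\tau$. Each pointer starts in the vacuum and otherwise does not appear in $\hat H$, so $\kappa_k=0$. After its coupling, $\hat q_k$ is distributed as a mixture of Gaussians of variance $1/2$ centred at the points $g\tau n$. With thresholds midway between these points and $\delta=g\tau/6$, we may take $\eta=e^{-\delta^2}$. The error for the whole history is then at most
\begin{equation}
4m\,e^{-(g\tau)^2/36}\,.
\end{equation}
For a single measurement on $\sum_nc_n|n\rangle$, $P_{\rm Born}$ is within $e^{-9\delta^2}$ of the distribution $|c_n|^2$. Friederich's approximate identity $P(n)\approx|c_n|^2$ thus holds here for lasting records and with an exponentially small error.

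\section{A Further Look at the Representability Gap}

One may wonder whether it was necessary to give up Drummond's independence assumption. Let $K(\phi,t|b)$ be the distribution at time $t$ under his path measure with boundary data $b=(x_0,y_T)$. Following \citet[Sect.\ III]{ft2}, call a state \emph{representable} if, for some probability measure $\pi$,
\begin{equation}
Q_t(\phi)=\int K(\phi,t|b)\,\pi(db)\qquad(0\le t\le T)\,.\label{rep}
\end{equation}
They ask whether all states are representable and suggest that this may be so at least for the parametric amplifier.

For quadratic $h$ with invertible $D$, the path measure can be described exactly. Choose any linear coordinates $\phi=(x,y)$ in which $D=\mathrm{diag}(1,-1)$, and write $A=G\phi+c$. The potential term in Drummond's action is constant, so the path weight is $\exp(-\frac12\int|\dot\phi-A|^2dt)$. This defines the law of the solution to $d\phi=A\,dt+dB$ with $b$ prescribed, where $B$ is a standard Brownian motion. The weight is normalizable only if the classical boundary value problem is uniquely solvable, which I assume.

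\medskip
\noindent\textbf{Result 3.} \emph{(a) For any Hamiltonian and any kind of boundary data, suppose that at some time $t$ all $K(\cdot,t|b)$ are continuous and strictly positive on an open set. Then no state whose $Q_t$ has a zero in that set is representable.}

\emph{(b) In the quadratic case, if $G$ couples $x$ and $y$, no state is representable.}

\emph{(c) If instead $G=\mathrm{diag}(G_x,G_y)$, a state is representable if and only if $Q_0=\nu*\gamma_{C_0}$ for a probability measure $\nu$, where}
\[
C_0=\mathrm{diag}\Big(0,\int_0^Te^{-G_ys}e^{-G_y^{\sf T}s}ds\Big)\,.
\]
\emph{No non-Gaussian pure state satisfies this condition.}
\medskip

For (a), the right-hand side of Eq.\ (\ref{rep}) is strictly positive on the open set and, by Fatou's lemma, lower semi-continuous. It equals the continuous function $Q_t$ almost everywhere. Approaching any point through points of equality shows that $Q_t$ is positive there.

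For (b) and (c), let $E_x$ and $E_y$ be the coordinate subspaces and $\Pi$ the orthogonal projection onto $E_x$, so that $D=2\Pi-1$. Let $P_s$ be the projection onto $e^{G(s-T)}E_x$ along $e^{Gs}E_y$. These subspaces are complementary by unique solvability. With $m_t$ the classical solution for the data $b$, the stochastic solution is
\[
\phi_t=m_t+\int_0^te^{G(t-s)}P_s\,dB_s-\int_t^Te^{G(t-s)}(1-P_s)\,dB_s\,.
\]
Indeed, this solves the equation, and its noise part lies in $E_y$ at $t=0$ and in $E_x$ at $t=T$. So $K$ is Gaussian with mean $m_t$. Its covariance $C_t$ is independent of $b$ and, since $PP^{\sf T}-(1-P)(1-P)^{\sf T}=P+P^{\sf T}-1$, obeys
\begin{equation}
\dot C_t=GC_t+C_tG^{\sf T}+P_t+P_t^{\sf T}-1\,.\label{cov}
\end{equation}

In the present coordinates $Q_t=W_t*\gamma_V$, where $V$ is the vacuum covariance, and Eq.\ (\ref{AD}) becomes $D=-GV-VG^{\sf T}$. Both $W_t$ and $m_t$ are transported by the classical flow. The map $b\mapsto m_0$ is an affine bijection, so choosing $\pi$ amounts to choosing the distribution $\nu$ of $m_0$. Undoing the flow and taking Fourier transforms, Eq.\ (\ref{rep}) becomes
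\begin{equation}
\tilde\nu(k)=\tilde W_0(k)\,e^{-k\cdot\Sigma_tk/2}\,,\qquad\Sigma_t=e^{-Gt}(V-C_t)e^{-G^{\sf T}t}\,.\label{fourier}
\end{equation}
Since $\tilde W_0$ is non-zero near $k=0$, this forces $\Sigma_t$ to be constant, that is, $\dot C_t=GC_t+C_tG^{\sf T}+D$. By Eq.\ (\ref{cov}), $P_t=\Pi+\Omega_t$ with $\Omega_t$ antisymmetric. Then $\tr P_t^2=\tr P_t$ gives $\tr\Omega_t^2=0$, whence $\Omega_t=0$. But $P_t=\Pi$ for all $t$ means that the flow preserves $E_x$ and $E_y$. This proves (b).

If $G$ is block-diagonal, then $P_t=\Pi$, $\Sigma_t$ is constant, and $C_0$ has the stated form. So Eq.\ (\ref{fourier}) reduces to its instance at $t=0$, which is the criterion in (c). Also $C_t>0$ for $0<t<T$, so by (a) a representable $Q_t$ has no zeros at these times. For a pure state, $Q_t\propto e^{-|\alpha|^2}|\Psi(\alpha^*)|^2$ with $\Psi$ entire and $|\Psi(z)|\le e^{|z|^2/2}$. If $\Psi$ has no zeros, the Borel-Carath\'eodory inequality makes $\log\Psi$ a polynomial of degree at most two (the argument of \citet{hudson}; see also \citet{lutkenhaus}). The state is then Gaussian at $t$ and hence, as $\hat H$ is quadratic, initially. \hfill$\square$

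\medskip
Three examples show how widespread the failure is.

For the \emph{amplifier} $h=-gqp$ with $g>0$, criterion (c) requires $W_0$ to be non-negative after smoothing with variances $\frac12$ in $q$ and $\frac12e^{-2gT}$ in $p$. The one-photon state has $W_0=(1+\frac12\nabla^2)\gamma_{1/2}$. Its smoothed value at the origin is a positive multiple of $-\tanh gT$, so it is not representable for any $T>0$.

For the \emph{free particle} $h=p^2/2$, the matrix $D$ is invertible and $G$ is not diagonalizable. By (b), no state is representable, whichever linear coordinates are used. The proof also shows that, for coupled linear drift, the fixed-boundary ensembles do not themselves obey Eq.\ (\ref{fpe}). This corrects a statement in \citet[Sect.\ III.C]{ft2}, who follow Drummond.\footnote{For a direct check, take $h=-gqp+\Delta(q^2+p^2)/2$ and fix $q_0$ and $p_T$. Iterating Eq.\ (\ref{tssde}) once, with independent noises, gives $\mathrm{Cov}(q_t,p_t)=2g\Delta\,t(T-t)$ to leading order in $T$. Eq.\ (\ref{fpe}) requires half of this.}

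For the \emph{Kerr Hamiltonian} $g\hat a^{\dagger2}\hat a^2$ and an initial coherent state $\alpha_0\neq0$, we have $\Psi(z)\propto\sum_ne^{-igtn(n-1)}(\alpha_0z)^n/n!$. This series is bounded by $e^{|\alpha_0z|}$. If it had no zeros it would equal $e^{\alpha_0z}$, which its second coefficient rules out for $0<gt<\pi$. So $Q_t$ has a zero away from the origin, within the range of Drummond's logarithmic coordinates. By (a), no kernels that are continuous and positive there can represent even this state.

Result 1 supplies trajectories in all three cases, for every state that satisfies Eq.\ (\ref{moment}).

\section{Retrocausality and the Role of the Quantum State}

\citet{drummondreid} take negative diffusion to signal retrocausality. \citet[Sect.\ 7]{friederich} replies that no violation of measurement independence has been demonstrated, but leaves the possibility open. Result 1 shows that no such violation is needed. Select one two-sided process for each initial state, Hamiltonian and duration. Let a setting chosen at a given time $\tau$ determine the Hamiltonian from then on, and join the selected processes as in Section 4. The resulting process obeys the law and has density $Q_t$ throughout. By construction, the distribution of its entire history up to $\tau$ is the same for every setting.

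The quantum state still has a role: it is absent from the law, but it guides the selection of a solution. One might hope that it does so as in classical statistical mechanics, where the distribution over histories is linear in the initial density. This is impossible, whatever the law.

\medskip
\noindent\textbf{Result 4.} \emph{Suppose that every density operator $\hat\rho$ with bounded particle number is assigned a distribution over histories with one-time densities $Q_t$. The assignment can be chosen to respect convex combinations if and only if $D$ vanishes identically.}
\medskip

If $D=0$, the classical flow will do. The converse rests on the rigidity of rank-one observables under joint measurement (\citet{pellonpaa}), and I give a direct argument.

Fix $t$ and let $\hat U_t=e^{-i\hat Ht}$. The probability that the pair of locations at times $0$ and $t$ lies in a set $Y$ is a bounded affine function of $\hat\rho$. It therefore equals $\tr(\hat\rho\hat E(Y))$ for a positive operator-valued measure $\hat E$, extended by continuity from the vectors of bounded particle number. Let $\hat\sigma$ be a density operator with trivial kernel, and put $\hat F=\hat\sigma^{1/2}\hat E\hat\sigma^{1/2}$. Then $\lambda=\tr\hat F$ is a probability measure, with marginals $\lambda_1,\lambda_2$. Let $u_\alpha$ and $v_\alpha$ be the unit vectors along $\hat\sigma^{1/2}|\alpha\rangle$ and $\hat\sigma^{1/2}\hat U_t^\dagger|\alpha\rangle$. Since the one-time densities are Q-functions, the marginals of $\hat F$ are $|u_\alpha\rangle\langle u_\alpha|\,d\lambda_1$ and $|v_\alpha\rangle\langle v_\alpha|\,d\lambda_2$.

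Partition phase space into cubes $Y_i$ with centres $\alpha_i$. Unit vectors satisfy $|u\rangle\langle u|+|v\rangle\langle v|\le1+|\langle u|v\rangle|$. Apply this to $u_{\alpha_i}$ and $v_{\alpha_j}$, take the trace against $\hat F(Y_i\times Y_j)$, and sum:
\begin{align*}
&\sum_i\int_{Y_i}|\langle u_{\alpha_i}|u_\alpha\rangle|^2d\lambda_1+\sum_j\int_{Y_j}|\langle v_{\alpha_j}|v_\alpha\rangle|^2d\lambda_2\\
&\qquad\le1+\sum_{i,j}\lambda(Y_i\times Y_j)\,|\langle u_{\alpha_i}|v_{\alpha_j}\rangle|\,.
\end{align*}
Shrinking the cubes gives $2\le1+\int|\langle u_\alpha|v_{\alpha'}\rangle|\,d\lambda$. As $\hat\sigma^{1/2}$ is injective, $\hat U_t|\alpha\rangle\propto|\alpha'\rangle$ for $\lambda$-almost all pairs. Now $\lambda_1$ has a positive density and the set of coherent rays is closed. So, for every $\alpha$, $\hat U_t|\alpha\rangle$ is a coherent state $|\alpha(t)\rangle$ up to a phase.

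Since $|\alpha\rangle$ is in the domain of $\hat H$, we have $e^{-|\alpha(t)-\alpha|^2}=|\langle\alpha|\hat U_t|\alpha\rangle|^2=1-O(t^2)$. Hence $\langle\alpha|(\hat a_j-\alpha_j)(\hat a_k-\alpha_k)\hat U_t|\alpha\rangle=O(t^2)$, where $j$ and $k$ now label modes. The first-order term of this expression is $-it\langle\alpha|[\hat a_j,[\hat a_k,\hat H]]|\alpha\rangle$, which must vanish for all $\alpha$. So the double commutator vanishes, and with it its symbol $\partial_j^*\partial_k^*h$. Thus $D=0$. \hfill$\square$

\medskip
Two consequences follow whenever $D\neq0$. First, there can be no state-independent probabilities for later locations given the initial one, since they would define an affine assignment. Second, if randomizing between preparations mixes their distributions over histories, then some preparations of the same $\hat\rho$ must differ in these distributions. Histories are then preparation contextual in the sense of \citet{spekkens}, although locations at any single time are not. No Markov assumption was used, so rejecting temporal locality does not avoid this conclusion.

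\section{Conclusion and Open Problems}

For finitely many bosonic modes and the Hamiltonians of Section 2, the following has been established:
\begin{itemize}
\item A state-independent, time-symmetric law has as its one-time distributions exactly the solutions of the evolution equation for $Q$ with bounded fourth moments.
\item Every solution with densities $Q_t$ reproduces the Born rule for histories of pointer readings, within the bound (\ref{born}).
\item The representability gap cannot be closed in its original form, even for the parametric amplifier. For quadratic Hamiltonians with invertible diffusion, the representable states are completely characterized.
\item Measurement independence can be retained, but linear dependence of histories on the quantum state cannot, unless $D=0$.
\end{itemize}
Several questions remain:
\begin{itemize}
\item Is there a comparable law for fermions, or for interactions such as $\hat q^4$, where the equation for $Q$ is of higher than second order?
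\item Does two-sided dynamics have a continuum limit, and can that limit be Lorentz covariant?
\item For interacting Hamiltonians, is $Q_t$ the only probability solution of Eq.\ (\ref{fpe}) with initial value $Q_0$?
\item Is there a natural principle that selects one two-sided process for each preparation?
\end{itemize}

\end{document}
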